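\documentclass[preprint,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FSM}{F_{\rm SM}}
\allowdisplaybreaks
\begin{document}

\title{Sharp Mass Bounds from a 95 GeV Higgs Boson\\ in the Georgi-Machacek Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Georgi-Machacek (GM) model can describe the di-photon and $b\bar b$ excesses
near $95\gev$ with a light custodial singlet. Numerical studies agree that the other
Higgs bosons must then be light, but their upper limits on the doubly-charged mass
range from about $200\gev$ to $530\gev$. We derive an analytic bound that involves
no scan, no prior and no direct search limit. It follows at leading order from
perturbative unitarity, the stability of the vacuum and the couplings of the
125-GeV Higgs boson. If the di-photon coupling of that boson is suppressed by at most
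5\%, both absolutely and relative to its gauge coupling, then for a triplet vacuum
expectation value up to $20\gev$ the custodial quintet is lighter than $283\gev$
and the custodial triplet is lighter than $190\gev$. An explicit parameter point,
whose vacuum we prove to be the global minimum, has a quintet mass of $280\gev$.
The quintet bound is therefore optimal to within $3\gev$. Without any assumption on
the triplet vacuum expectation value, the two bounds are $350\gev$ and $250\gev$.
\end{abstract}

\maketitle

\section{Introduction}

The couplings of the Higgs boson at $125\gev$ agree with the Standard Model (SM) at
the level of five to ten percent~\cite{ATLAS22,CMS22}. This leaves room for further
scalars, including lighter ones. The low-mass di-photon searches of CMS and ATLAS
both show an excess at $95.4\gev$, and LEP saw an excess in $e^+e^-\to Zb\bar b$ at a
compatible mass~\cite{LEP}. The signal strengths are~\cite{BHW,CCHW}
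\begin{equation}
\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}\,,\qquad \mu_{bb}=0.117\pm0.057\,.
\end{equation}

The Georgi-Machacek (GM) model~\cite{GM} adds two triplets to the SM doublet while
keeping the custodial symmetry. Its physical scalars form a quintet $H_5$, which
contains a doubly-charged state, a triplet $H_3$, and two singlets $h$ and $H_1$.
Chen, Chiang, Heinemeyer and Weiglein~\cite{CCHW} showed that $H_1$ can account for
both excesses (see also Ref.~\cite{Ahriche}). Their sample has
$m_{H_5}\lesssim230\gev$ and $m_{H_3}\lesssim160\gev$. They concluded that the
state at $95\gev$ ties the whole spectrum to the electroweak scale, and a later paper
quotes a general limit of about $200\gev$~\cite{CCHW2}.

Subsequent studies found heavier spectra. With a different stability criterion,
Ref.~\cite{Du} obtained doubly-charged masses up to $340\gev$. The Bayesian fit of
Mondal and Samanta~\cite{MS}, which uses one-loop unitarity and boundedness from
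below, gives $m_{H_5}<530\gev$, $m_{H_3}<320\gev$ and a triplet vacuum expectation
value (VEV) $v_\Delta<15\gev$ with 95.4\% probability. All of these numbers describe
samples or posterior distributions. They do not exclude narrow regions of parameter
space with larger masses.

In this paper we prove an upper bound under the theoretical constraints of
Ref.~\cite{CCHW}. The mechanism is as follows. Since $H_1$ is light, vacuum stability
and unitarity limit the mass parameter $m_2^2$ of the triplets. A heavy quintet must
then take much of its mass from electroweak symmetry breaking, and its loops suppress
$h\to\gamma\gamma$. Such non-decoupling loops are familiar from the GM model without
trilinear couplings~\cite{DasSaha} and from two-doublet models in which the heavier
CP-even state is the observed one~\cite{Bernon}. The difficulty here is that the
trilinear coupling $\mu_2$ can cancel the suppression. We show that it cannot do so
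in a stable vacuum. The resulting bound is about half of that of Ref.~\cite{MS}, and
it holds whatever the signal rates of $H_1$ turn out to be. We also show that no limit
below $280\gev$ follows from the same assumptions.

The paper is organized as follows. Sec.~\ref{sec:model} reviews the model and derives
the consequences of the theoretical constraints. Sec.~\ref{sec:setup} specifies the
experimental input and the di-photon amplitude. The bounds are stated and proved in
Sec.~\ref{sec:results}. We discuss future tests in Sec.~\ref{sec:future} and conclude
in Sec.~\ref{sec:concl}.

\section{The Georgi-Machacek Model}\label{sec:model}

We use the conventions of Ref.~\cite{CCHW}. The scalars form a bi-doublet $\Phi$ and
a bi-triplet $\Delta$ of $SU(2)_L\times SU(2)_R$, with the potential
\begin{align}
V={}&\tfrac12m_1^2\Tr[\Phi^\dagger\Phi]+\tfrac12m_2^2\Tr[\Delta^\dagger\Delta]
+\lambda_1(\Tr[\Phi^\dagger\Phi])^2+\lambda_2(\Tr[\Delta^\dagger\Delta])^2
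+\lambda_3\Tr[(\Delta^\dagger\Delta)^2]\nonumber\\
&+\lambda_4\Tr[\Phi^\dagger\Phi]\Tr[\Delta^\dagger\Delta]
+\lambda_5\Tr[\Phi^\dagger\tau^a\Phi\tau^b]\Tr[\Delta^\dagger T^a\Delta T^b]\nonumber\\
&+\mu_1\Tr[\Phi^\dagger\tau^a\Phi\tau^b]X_{ab}+\mu_2\Tr[\Delta^\dagger T^a\Delta T^b]X_{ab}\,.
\end{align}
Here $\tau^a$ and $T^a$ are the doublet and triplet generators, and the real
$3\times3$ matrix $X$ is $\Delta$ in the Cartesian basis.

The minimization of $V$ can be reduced to four real fields. With
$\phi^2=\Tr[\Phi^\dagger\Phi]$ one has
$\Tr[\Phi^\dagger\tau^a\Phi\tau^b]=\phi^2O_{ab}/4$ for some $O\in SO(3)$, while
$\Tr[\Delta^\dagger T^a\Delta T^b]$ is twice the cofactor matrix of $X$. A symmetry
transformation makes $X={\rm diag}(x_1,x_2,x_3)$, and $V$ is then affine in the
diagonal entries of $O$. Writing $O$ in terms of a unit quaternion shows that its
diagonal is a convex combination of $(1,1,1)$ and the permutations of $(1,-1,-1)$.
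The minimum over $O$ is attained at one of these points, whose signs can be absorbed
in the $x_i$. Hence it suffices to consider
\begin{equation}\label{eq:Vdiag}
V=\tfrac12m_1^2\phi^2+\tfrac12m_2^2p_2+\lambda_1\phi^4+\lambda_2p_2^2+\lambda_3p_4
+\phi^2\left(\lambda_4p_2+\tfrac12\lambda_5e_2+\tfrac14\mu_1e_1\right)+6\mu_2e_3\,,
\end{equation}
where $p_n=\sum_i x_i^n$ and the $e_n$ are the elementary symmetric polynomials in
the $x_i$.

The custodial vacuum has $\phi=v_\Phi$ and $x_i=v_\Delta>0$, with
$v_\Phi^2+8v_\Delta^2=v^2=(246\gev)^2$. We abbreviate
\begin{gather}
s=\frac{v_\Phi}{v},\qquad \sigma=\sqrt3\,v_\Delta,\qquad
c^2=1-s^2=\frac{8\sigma^2}{3v^2},\qquad M^2=-\frac{\mu_1v_\Phi^2}{4v_\Delta},\nonumber\\
\Lambda=\lambda_2+\tfrac13\lambda_3,\qquad \Lambda'=\lambda_2+\lambda_3,\qquad
\eta=\lambda_4+\tfrac12\lambda_5\,.
\end{gather}
The singlet fields are $h_\phi=\phi-v_\Phi$ and $S=e_1/\sqrt3-\sigma$. Their mass
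matrix has diagonal entries $A$, $B$ and off-diagonal entry $C$. The tree-level
relations are
\begin{gather}
A=8\lambda_1v_\Phi^2,\qquad B=M^2+8\Lambda\sigma^2+2\sqrt3\mu_2\sigma,\qquad
C=\frac{2\sigma}{v_\Phi}\left(2\eta v_\Phi^2-M^2\right),\nonumber\\
s^2m_{H_3}^2=M^2-\tfrac12\lambda_5v_\Phi^2,\qquad
m_{H_5}^2=M^2-\tfrac32\lambda_5v_\Phi^2+\tfrac83\lambda_3\sigma^2-4\sqrt3\mu_2\sigma,\label{eq:masses}\\
m_2^2=M^2-2\eta v_\Phi^2-4\Lambda\sigma^2-2\sqrt3\mu_2\sigma\,.\nonumber
\end{gather}
The observed Higgs boson is $h=\cos\alpha\,h_\phi-\sin\alpha\,S$, with
$|\alpha|<\pi/2$. We set $m_h=125\gev$ and $m_{H_1}=95\gev$. Dimensionful numbers
without a unit are given in the appropriate power of GeV.

It is convenient to introduce
\begin{gather}
t=\tfrac12v_\Phi\tan\alpha,\qquad \delta=(m_h^2-m_{H_1}^2)\cos^2\alpha,\qquad
D=\frac{\delta\,t}{\sigma},\nonumber\\
N=-2\eta v_\Phi^2,\qquad G=12\Lambda\sigma+2\sqrt3\mu_2\,.
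\end{gather}
Then $A=m_{H_1}^2+\delta$, $B=m_h^2-\delta$ and $v_\Phi C=-2\delta t$, and
Eq.~\eqref{eq:masses} gives
\begin{equation}\label{eq:D}
M^2=B-\sigma G+4\Lambda\sigma^2,\qquad D=M^2+N,\qquad m_2^2=D-\sigma G+8\Lambda\sigma^2\,.
\end{equation}
The coupling modifiers of $h$ are $\kappa_f=\cos\alpha/s$ and
$\kappa_V=s\cos\alpha-\sqrt{8/3}\,c\sin\alpha$. They satisfy
\begin{equation}\label{eq:R}
R\equiv\frac{\kappa_V}{\kappa_f}=1-\frac{8\sigma(\sigma+2t)}{3v^2},\qquad
\frac1{\kappa_f^2}=1-c^2+\frac{4t^2}{v^2}\,.
\end{equation}
Eliminating $M^2$, $\lambda_5$ and $\mu_2$ yields the exact form of the approximate
mass relation used in Ref.~\cite{CCHW}, which is also known~\cite{Richard}:
\begin{equation}\label{eq:sum}
m_{H_5}^2=3s^2m_{H_3}^2-2B+4(3\Lambda+\Lambda')\sigma^2\,.
\end{equation}

We impose the three tree-level constraints of Ref.~\cite{CCHW}. Below we write
$x^+=\max(x,0)$ and $x^-=\max(-x,0)$.
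\begin{description}
\item[$\bullet$ Boundedness from below] The directions $x_1=x_2=x_3$ and $x_1=x_2=0$
at $\phi=0$ require $\Lambda,\Lambda'\ge0$.

\item[$\bullet$ Perturbative unitarity] The condition $|{\rm Re}\,a_0|<1/2$
reads~\cite{AK,HKL}
\begin{gather}
\sqrt{(6\lambda_1-\ell)^2+36\lambda_4^2}+|6\lambda_1+\ell|<4\pi,\qquad
|2\lambda_3+\lambda_2|<\pi,\qquad|\lambda_4-\lambda_5|<2\pi,\nonumber\\
\sqrt{(2\lambda_1+\lambda_3-2\lambda_2)^2+\lambda_5^2}+|2\lambda_1-\lambda_3+2\lambda_2|<4\pi,
\label{eq:unit}
\end{gather}
where $\ell=11\lambda_2+7\lambda_3=6\Lambda+5\Lambda'$. The first inequality implies
$\ell<2\pi$. Hence $\Lambda<\pi/3$, and Eq.~\eqref{eq:sum} gives
\begin{equation}\label{eq:m3}
m_{H_5}^2+2B-4\pi\sigma^2\le3s^2m_{H_3}^2\le m_{H_5}^2+2B\,.
\end{equation}

\item[$\bullet$ Global minimum] The custodial vacuum, of energy $V_0$, must be the
lowest one. For $x_i=(\sigma+S)/\sqrt3$ and $\phi^2=v_\Phi^2(1+U)$ the potential is
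that of a real singlet extension (cf.\ Ref.~\cite{EKR}),
\begin{equation}\label{eq:Q}
V-V_0=\tfrac18Av_\Phi^2U^2-U\left(\delta tS+\tfrac12NS^2\right)
+\tfrac12BS^2+\tfrac13GS^3+\Lambda S^4\,.
\end{equation}
It must be non-negative for all $S$ and all $U\ge-1$. Setting $U=0$ gives
\begin{equation}\label{eq:G}
G^2\le18B\Lambda\le6\pi B\,.
\end{equation}
For $t\ge0$ we take $S>0$ and $U=2N^+S^2/(Av_\Phi^2)$. The term $-U\delta tS$ is not
positive, so the remaining polynomial in $S$ is non-negative. This requires
\begin{equation}\label{eq:ell}
\frac{(N^+)^2}{2Av_\Phi^2}+\frac{(G^-)^2}{18B}\le\Lambda\qquad(t\ge0)\,.
\end{equation}
Finally, $U=-1$ together with Eq.~\eqref{eq:D} gives, for all $S$,
\begin{equation}\label{eq:phi0}
\tfrac18Av_\Phi^2+\delta tS+\tfrac12\left(D+\sigma G-4\Lambda\sigma^2\right)S^2
+\tfrac13GS^3+\Lambda S^4\ge0\,.
\end{equation}
\end{description}
For small $\alpha$ and $v_\Delta$ one has $m_2^2\approx D\approx B+N$.
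Eq.~\eqref{eq:ell} then limits $m_2^2$ to
\begin{equation}
D_*=m_{H_1}^2+\sqrt{2\pi/3}\;m_hv=53\,527\gev^2\approx(231\gev)^2\,.
\end{equation}
This is the scale that controls our bounds.

\section{Analysis Setup}\label{sec:setup}

\subsection{Experimental input for the 125-GeV Higgs boson}

Throughout we assume
\begin{equation}\label{eq:box}
0.92\le\kappa_V\le1.10,\qquad0.85\le\kappa_f\le1.05\,.
\end{equation}
These ranges cover the $2\sigma$ intervals of the ATLAS results
$\kappa_V=1.035\pm0.031$ and $\kappa_f=0.95\pm0.05$~\cite{ATLAS22}, and they contain
the best-fit point of Ref.~\cite{CCHW}. The di-photon coupling modifier
$\kappa_\gamma$ enters through
\begin{equation}
\hat\kappa=\frac{|\kappa_\gamma|}{\max(1,\kappa_V)}\,.
\end{equation}
Our reference requirement is $\hat\kappa\ge0.95$. For comparison,
Refs.~\cite{ATLAS22,CMS22} report $\kappa_\gamma=1.01\pm0.06$ and $1.10\pm0.08$.
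These cuts are not meant as a confidence region. We give the bound as a function of
$\hat\kappa$, so that other determinations, such as those of Ref.~\cite{new}, can be
inserted.

\subsection{The di-photon amplitude}

We work at one loop with the $W$ boson, the top quark and the charged
scalars~\cite{Djouadi}. For $m_W=80.37$ and $m_t=172.5$ the first two loop factors
are $F_W=8.3248$ and $F_t=1.8354$, and $\FSM=F_W-F_t=6.4894$. A scalar of mass $m$,
charge $Q$ and coupling $\mathcal L\supset-g\,h|H|^2$ contributes
$Q^2F(m)\,vg/(2m^2)$ with the sign of the top quark. Here
\begin{equation}
F(m)=\frac{\arcsin^2\!\sqrt x-x}{x^2}=\frac13+\frac{8x}{45}+\frac{4x^2}{35}+\dots,
\qquad x=\frac{m_h^2}{4m^2}\,,
\end{equation}
and all coefficients of the series are positive.

The quintet couplings are the derivatives of its field-dependent squared mass,
\[
m_2^2+4\Lambda'(\sigma+S)^2+(2\lambda_4-\tfrac12\lambda_5)\phi^2-2\sqrt3\mu_2(\sigma+S)\,.
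\]
The couplings of $h_\phi$ and $S$ to $H_3^+H_3^-$ are given in Ref.~\cite{HKL}. In our
notation, and after using Eq.~\eqref{eq:masses}, they are
\begin{align}
g_\phi&=\frac{(4\lambda_4+\lambda_5)v_\Phi^3+8(8\lambda_1-\lambda_5)v_\Phi v_\Delta^2
-4\mu_1v_\Phi v_\Delta}{v^2}
=\frac{2v_\Phi m_{H_3}^2}{v^2}+\frac{c^2A}{v_\Phi}+\frac{s^2C}{\sigma}\,,\nonumber\\
g_S&=\frac{8(3\Lambda-\lambda_5)v_\Phi^2v_\Delta+16(6\lambda_4-\lambda_5)v_\Delta^3
-4\mu_1v_\Delta^2+6\mu_2v_\Phi^2}{\sqrt3\,v^2}\nonumber\\
&=\frac{16\sigma m_{H_3}^2}{3v^2}-\frac{M^2}{s^2\sigma}+\frac{c^2C}{v_\Phi}+\frac{s^2B}{\sigma}\,.
\end{align}
Projecting onto $h$ and using Eq.~\eqref{eq:D}, we obtain
\begin{gather}
\frac{\FSM\kappa_\gamma}{\kappa_f}=F_WR-F_t-L_5-L_3\,,\label{eq:amp}\\
L_5=5F(m_{H_5})\Big(1-\frac{Y_5}{m_{H_5}^2}\Big),\qquad
L_3=F(m_{H_3})\Big(R-\frac{Y_3}{s^2m_{H_3}^2}\Big),\nonumber
\end{gather}
where
\begin{align}
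Y_5&=D-G(2\sigma+t)+\sigma\left[\Lambda(20\sigma+12t)+\Lambda'(4\sigma+8t)\right],\label{eq:Y5}\\
Y_3&=\frac t\sigma\left(s^4m_h^2-B\right)+t(G-4\Lambda\sigma)-\tfrac12s^2c^2m_h^2\nonumber\\
&=D+t(G-4\Lambda\sigma)-\frac{8(1+s^2)m_h^2}{3v^2}\,\sigma t-\tfrac12s^2c^2m_h^2\,.\label{eq:Y3}
\end{align}
No expansion in $\alpha$ or $v_\Delta$ has been made. From $6\Lambda+5\Lambda'<2\pi$
and $\Lambda,\Lambda'\ge0$ it follows that
\begin{equation}\label{eq:Yup}
Y_5\le D-G(2\sigma+t)+\frac\pi3\,\sigma(20\sigma+12t)^+,\qquad
Y_3\le D+tG\quad\text{if }t\ge0\,.
\end{equation}

Suppose now that $m_{H_5}\ge m$ for some trial mass $m$, and define
\begin{equation}
\bar m^2=\frac{m^2+2m_{H_1}^2-4\pi\sigma^2}{3},\qquad
a_5=\frac{5F(m)}{m^2},\qquad a_3=\frac{F(\bar m)}{\bar m^2},\qquad w=\frac{a_3}{a_5}\,.
\end{equation}
By Eq.~\eqref{eq:m3}, $m_{H_3}^2\ge s^2m_{H_3}^2\ge\bar m^2$. All masses that occur
below have $F\le0.369$. Since $(F-\frac13)m^2\ge2m_h^2/45$, they satisfy
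$F\ge\frac13+FY_0/m^2$ with $Y_0=1880\gev^2$. Eq.~\eqref{eq:amp} therefore implies
\begin{gather}
\frac{\FSM\kappa_\gamma}{\kappa_f}\le\FSM-2-b(1-R)+a_5Z,\qquad b=F_W-\tfrac13,\label{eq:master}\\
Z=(Y_5-Y_0)^++w\,(Y_3-Rs^2Y_0)^+\,.\nonumber
\end{gather}
For a number $k$, let $Z_k=[2-(1-k)\FSM]/a_5$. We then have two sufficient conditions:
\begin{align}
a_5(Z-Z_k)&\le b(1-R)+k\FSM(\kappa_f^{-1}-1)&&\Longrightarrow\quad\kappa_\gamma\le k\,,\label{eq:abs}\\
a_5(Z-Z_k)&\le(b-k\FSM)(1-R)&&\Longrightarrow\quad\kappa_\gamma\le k\,\kappa_V\,.\label{eq:rel}
\end{align}

\section{Analysis of the 95 GeV Higgs boson}\label{sec:results}

We first state the results. They hold for every parameter point that obeys the three
theoretical constraints and Eq.~\eqref{eq:box}.

\emph{For $v_\Delta\le20\gev$ and any $m$ between $255\gev$ and $290\gev$, the
condition $m_{H_5}\ge m$ implies}
\begin{equation}\label{eq:K}
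\hat\kappa\le K(m)=1-\frac1{\FSM}\left[2-\Big(\frac{5F(m)}{m^2}+\frac{F(m')}{m'^2}\Big)(D_*-Y_0)\right],
\qquad m'^2=\frac{m^2+2m_{H_1}^2}3\,.
\end{equation}
\emph{For $v_\Delta\le20\gev$ and $m_{H_5}\ge290\gev$ one has}
\begin{equation}\label{eq:theta}
\hat\kappa\le0.782+0.155\,\theta,\qquad
\theta=\frac{(290\gev)^2+2m_{H_1}^2}{m_{H_5}^2+2m_{H_1}^2}\,.
\end{equation}
\emph{For any $v_\Delta$, the condition $m_{H_5}\ge350\gev$ implies $\hat\kappa<0.95$.}

The resulting mass limits are collected in Table~\ref{tab:bounds}. Those on $m_{H_3}$
follow from Eq.~\eqref{eq:m3} with the ranges of $B$ and $s$ found below. At
$m_{H_5}=530\gev$, Eq.~\eqref{eq:theta} gives $\hat\kappa<0.84$. A point near the upper
limit of Ref.~\cite{MS} that obeys Eq.~\eqref{eq:box} must therefore have a strongly
suppressed di-photon coupling or violate one of the tree-level constraints.

\begin{table}[t]
\centering
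\begin{tabular}{|c||c|c|c|c|c||c|}
\hline
&\multicolumn{5}{c||}{$v_\Delta\le20\gev$}&any $v_\Delta$\\
\hline
lower limit on $\hat\kappa$&1.00&0.99&0.97&\bf0.95&0.90&0.95\\
\hline
upper bound on $m_{H_5}$ [GeV]&258&263&272&\bf283&341&350\\
upper bound on $m_{H_3}$ [GeV]&177&180&185&\bf190&221&250\\
\hline
\end{tabular}
\caption{Mass bounds. The first four columns use $K(m)=0.9993$, $0.9880$, $0.9692$
and $0.9486$ at the listed quintet masses.}
\label{tab:bounds}
\end{table}

We bound $\kappa_\gamma$ from above in Secs.~\ref{sec:small} and~\ref{sec:large}, and
from below in Sec.~\ref{sec:sign}. All numerical constants come from evaluating the
closed expressions above.

\subsection{Triplet VEV up to 20 GeV}\label{sec:small}

Here $\sigma\le34.65$ and $c^2\le0.0529$. We take $k=K(m)$, for which
$Z_k=(1+w_0)(D_*-Y_0)$, where $w_0$ is the value of $w$ at $\sigma=0$. As $m$ runs
from 255 to 290, $10^5a_5$ falls from 2.649 to 2.032, $K$ falls from 1.0063 to 0.9366,
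and $w_0$ rises from 0.492 to 0.514. At the largest $\sigma$, $w$ varies between 0.613
and 0.610. Since $w$ is convex in $\sigma^2$, we have throughout
\begin{equation}
0.49\le w_0\le0.52,\qquad w\le0.62,\qquad w-w_0\le1.01\times10^{-4}\sigma^2,\qquad Z_k>77\,000\,.
\end{equation}

\paragraph{Positive mixing angle.}
For $t\ge0$ we have $\cos\alpha\ge\kappa_V\ge0.92$. Thus $t\le52.4$, $B\le10\,039$ and
$A\ge14\,611$, and Eq.~\eqref{eq:G} gives $|G|\le436$. In this range
Eq.~\eqref{eq:R} implies $\kappa_f^{-1}\ge1+0.47\,(4t^2/v^2)-0.51\,c^2$. We also have
$K\FSM\le6.531$ and $K\FSM/a_5\ge2.465\times10^5$. Condition~\eqref{eq:abs} is
therefore satisfied if
\begin{equation}\label{eq:goal}
Z\le Z_k+7.7\sigma^2+26.5\sigma t+7.6t^2\,.
\end{equation}

Consider first $t\ge2.2\sigma$, so that $\sigma\le23.9$. Let
$N_m=v\sqrt{2\pi A/3}\ge43\,030$. Eq.~\eqref{eq:ell} gives
$(N^+/N_m)^2+(G^-/436)^2\le1$. Moreover $B+N_m\le D_*$, because $A+B$ is fixed and
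$B+N_m$ decreases with $B\ge m_{H_1}^2$. For $0\le e<1$ we put $p=(3+e)\sigma+(1-e)t$.
Eqs.~\eqref{eq:D} and~\eqref{eq:Yup} and the Cauchy-Schwarz inequality then give
\begin{align}
Y_5+eY_3&\le(1+e)(B+N^+)+p\,G^-+[4.19(1+e)+20.95]\sigma^2+12.57\sigma t\nonumber\\
&\le(1+e)D_*+\frac{2.21\,p^2}{1+e}+[4.19(1+e)+20.95]\sigma^2+12.57\sigma t\,.\label{eq:CS}
\end{align}
In the same way, $Y_3\le D_*+4.19\sigma^2+G(t-\sigma)<79\,000$. There are three cases.
\begin{itemize}
\item Both terms in $Z$ are positive. We use Eq.~\eqref{eq:CS} with $e=w_0$. The
difference $w-w_0$ adds at most $8\sigma^2$, and the deviation of $Rs^2$ from 1 adds at
most $0.09(\sigma^2+\sigma t)$. Altogether
$Z\le Z_k+53.6\sigma^2+18\sigma t+0.4t^2$. This implies Eq.~\eqref{eq:goal}, since
$8.5\sigma t+7.2t^2\ge53\sigma^2$.
\item Only the first term is positive. Eq.~\eqref{eq:CS} with $e=0$ gives
$Z\le D_*+45.1\sigma^2+25.9\sigma t+2.21t^2$. This suffices, since
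$D_*+37.4\sigma^2<75\,000$.
\item The first term vanishes. Then $Z\le0.62\times79\,000<Z_k$.
\end{itemize}

Consider next $0\le t\le2.2\sigma$, where $D\le14\,520$. In each of the three cases
Eq.~\eqref{eq:Yup} gives $Z\le1.62D+436(2\sigma+t)+20.95\sigma^2+12.57\sigma t$. We
subtract the quadratic terms of Eq.~\eqref{eq:goal} and use $\sigma t\ge t^2/2.2$.
What remains is at most
\[
23\,530+872\sigma+13.25\sigma^2+436t-13.9t^2<73\,100<Z_k\,.
\]
Hence $\kappa_\gamma\le K(m)$ for all $t\ge0$.

\paragraph{Negative mixing angle.}
For $t<0$, the limit $\kappa_f\ge0.85$ gives $|t|\le81.4$, $B\le11\,109$ and
$|G|\le458$. Thus $\sigma(2|t|-\sigma)\le4441$ and $R\le1.2$. The coefficient
$8(b-K\FSM)/(3v^2a_5)$ lies between 0 and 4.2, so condition~\eqref{eq:rel} is satisfied
if $Z\le58\,300$. Since $D<0$ and $s^4m_h^2>B$, we have
\[
Y_5\le-G(2\sigma-|t|)+20.95\sigma^2,\qquad Y_3\le|t|\,(145.2-G)\,.
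\]
The resulting bound on $Z$ is convex in $G$, so it is enough to check $G=\pm458$. For
$G=458$ we find $Y_3<0$ and $Z\le458|t|<37\,300$. For $G=-458$ we find
$Z\le(56\,900-458|t|)^++374|t|\le56\,900$. Hence $\kappa_\gamma\le K(m)\kappa_V$.

\paragraph{Heavier quintets.}
For $m_{H_5}\ge290$, replacing the trial mass 290 by $m_{H_5}$ multiplies $a_5$ and
$a_3$ by factors no larger than $\theta$. Eq.~\eqref{eq:master} with $m=290$ thus holds
with $\theta a_5Z$ in place of $a_5Z$. Its right-hand side is a weighted mean of the
expression just bounded and the same expression with $Z=0$. For $R\le1.2$ the latter
corresponds to $\kappa_\gamma\le0.782\,\kappa_V$. With $K(290)<0.937$ this gives the
upper bound on $\kappa_\gamma$ needed for Eq.~\eqref{eq:theta}.

\subsection{Triplet VEV above 20 GeV}\label{sec:large}

We first determine the range allowed by Eq.~\eqref{eq:box}. Eliminating $\alpha$ from
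the two coupling modifiers shows that $z=c^2$ is a root of
\begin{equation}
\tfrac58\kappa_f^2z^2-\left(\tfrac14\kappa_f^2+\tfrac34\kappa_f\kappa_V-1\right)z
-\tfrac38(\kappa_V-\kappa_f)^2\,.
\end{equation}
This polynomial is convex in $z$ and not positive at $z=0$. At $z=0.213$ it is concave
in $\kappa_V$ and in $\kappa_f$ separately, and positive at the four corners of
Eq.~\eqref{eq:box}. Hence $c^2<0.213$. Eqs.~\eqref{eq:R} and~\eqref{eq:G} then give
\begin{gather}
34.64\le\sigma\le69.53,\qquad\delta\ge3752,\qquad B\le11\,873,\qquad|G|\le474,\nonumber\\
-6675\le\sigma(\sigma+2t)\le2810,\qquad-1407\le t^2-\tfrac23\sigma^2\le5811\,.\label{eq:rangeC}
\end{gather}
We take $m=350$ and $k=0.95$. Then $w\le0.76$ for $\sigma\le55$ and $w\le0.99$
throughout. Condition~\eqref{eq:rel} holds strictly if
\begin{equation}
Z\le\Theta\equiv121\,000+5.82\,\sigma(\sigma+2t)\,.
\end{equation}
By Eq.~\eqref{eq:rangeC}, $\Theta>82\,100$.

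For $t\ge0$, Eq.~\eqref{eq:rangeC} gives $t\le23.3$, $D\le4440$, $2\sigma+t\le106.1$
and $\sigma(20\sigma+12t)\le56\,200$. Therefore $Y_5\le113\,600$, $Y_3\le15\,500$ and
$Z\le125\,400$, while $\Theta>127\,900$.

For $t<0$ we have $|t|\le95.1$, and Eq.~\eqref{eq:Y3} gives
$Y_3\le D+|t|(5.53\sigma-G)$ with $D<0$. As before, only the extreme values of $G$
need to be checked. At $G=474$ we find $Y_3<0$ and
$Z\le[474(|t|-2\sigma)+20.95\sigma^2]^+<80\,500$. At the lower end we distinguish two
ranges of $\sigma$.
\begin{itemize}
\item If $\sigma\le55$, then $|t|\le88.5$, and $G=-474$ gives
\[
Z\le\Big[474(2\sigma-|t|)+\frac\pi3\sigma(20\sigma-12|t|)^+\Big]^++0.76\,|t|\,(474+5.53\sigma)\,.
\]
The right-hand side increases with $\sigma$ and is convex in $|t|$. At $\sigma=55$ it
is below $115\,600$ for $t=0$ and below $64\,800$ for $|t|=88.5$. Both values lie below
the line $127\,900-641|t|$, which is a lower bound on $\Theta$.

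\item If $\sigma\ge55$, then $24.6\le|t|\le88.2$. Eq.~\eqref{eq:phi0} at $S=100$ reads
\[
-\frac G3\left(100+\tfrac32\sigma\right)\le\frac{Av_\Phi^2}{80\,000}+\Lambda(10^4-2\sigma^2)
-\delta|t|\Big(\frac1{100}+\frac1{2\sigma}\Big)\le10\,245+4137-1580\,.
\]
Thus $G\ge-211$. We insert $G=-211$ and $D\le-53|t|$. The bounds on $Y_5$ and $Y_3$ are
then both positive, and
\[
Z\le422\sigma+20.95\sigma^2-|t|\,(107+7.08\sigma)\,.
\]
Using $\sigma|t|\le\sigma^2/2+3338$, we obtain
\[
Z-\Theta\le422\sigma+15.13\sigma^2+\Big(4.56-\frac{107}\sigma\Big)\Big(\frac{\sigma^2}2+3338\Big)-121\,000\,.
\]
The right-hand side increases with $\sigma$ and is below $-1000$ at $\sigma=69.53$.
\end{itemize}
Hence $\kappa_\gamma<0.95\,\kappa_V$ for $m_{H_5}\ge350\gev$.

\subsection{The sign of the amplitude}\label{sec:sign}

Only $|\kappa_\gamma|$ is measured, so we must also exclude an amplitude of the opposite
sign. Adding Eq.~\eqref{eq:phi0} at $S=100$ and $S=-100$ gives
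$D\ge-44\,600-\sigma G$. Eqs.~\eqref{eq:Y5} and~\eqref{eq:Y3} then imply
\begin{align}
-Y_5&\le44\,600+|G|\,|3\sigma+t|+4\pi\sigma|t|\,,\nonumber\\
-Y_3&\le44\,600+|G|\,(\sigma+|t|)+5.57\sigma|t|+\tfrac12s^2c^2m_h^2\,.
\end{align}
In the range of Sec.~\ref{sec:small} these expressions are at most $1.52\times10^5$ and
$1.14\times10^5$, with $a_5\le2.65\times10^{-5}$ and $a_3\le1.63\times10^{-5}$. In the
range of Sec.~\ref{sec:large} they are at most $2.3\times10^5$ and $1.62\times10^5$, with
$a_5,a_3\le1.39\times10^{-5}$. In both cases $L_5+L_3\le7.7+0.37R$. Since $R\ge0.876$,
Eq.~\eqref{eq:amp} gives $\kappa_\gamma>-0.5\,\kappa_V$. This completes the proof of the
three statements.

\subsection{A point that nearly saturates the bound}

Table~\ref{tab:point} defines a parameter point with $m_{H_5}=280\gev$ and
$\hat\kappa=0.952$. The input values are exact, and the other parameters follow from
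Eqs.~\eqref{eq:masses} and~\eqref{eq:D}. The point satisfies Eq.~\eqref{eq:box}. The
first condition in Eq.~\eqref{eq:unit} holds because $\ell=6.279<2\pi$ and
$(2\pi-6\lambda_1)(2\pi-\ell)=0.025$ exceeds $9\lambda_4^2=0.0022$. The left-hand sides
of the other three conditions are 1.57, 0.78 and 9.47.

\begin{table}[t]
\centering
\begin{tabular}{|l||l|}
\hline
Input&$\alpha=0.02$,\ \ $v_\Delta=0.1755\gev$,\ \ $m_{H_5}=280\gev$\\
&$\lambda_2=1.568$,\ \ $\lambda_3=-1.567$,\ \ $\mu_2=0$\\
\hline
Potential&$\lambda_1=0.03227$,\ \ $\lambda_4=0.01552$,\ \ $\lambda_5=-0.76425$,\ \ $\mu_1=-0.1047\gev$\\
&$D=53\,398\gev^2$,\ \ $N=44\,371\gev^2$\\
\hline
Properties&$m_{H_3}=179.3\gev$,\ \ $L_5=0.546$,\ \ $L_3=-0.236$\\
&$\kappa_V=0.9997$,\ \ $\kappa_f=0.9998$,\ \ $\kappa_\gamma=0.952$\\
\hline
\end{tabular}
\caption{A parameter point close to the quintet bound.}
\label{tab:point}
\end{table}

It remains to show that its vacuum is the global minimum in the full field space. Let
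$u=\phi^2-v_\Phi^2$ and $y_i=x_i-v_\Delta$. Define $z_1=y_2y_3$ and its cyclic
permutations, and $W=\sum_iz_i$. Let $\tilde y_i$ and $\tilde z_i$ be $y_i$ and $z_i$
with their means subtracted. Expanding Eq.~\eqref{eq:Vdiag} gives the identity
\begin{align}
V-V_0={}&\Big[\lambda_1u^2+u\Big(\frac{CS}{2v_\Phi}+\eta W\Big)+\tfrac12\hat BS^2
+\frac{8\lambda_2v_\Delta+2\mu_2}{\sqrt3}\,SW+\tfrac23\lambda_2W^2\Big]\nonumber\\
&+\sum_i\Big[\tfrac12\left(\hat m^2+3\lambda_4u\right)\tilde y_i^2
+(2\mu_2-4\lambda_2v_\Delta)\tilde y_i\tilde z_i+2\lambda_2\tilde z_i^2\Big]
+\Lambda'\sum_i\left(x_i^2-v_\Delta^2\right)^2,
\end{align}
where $\hat B=B-8\Lambda'v_\Delta^2$ and $\hat m^2=m_{H_5}^2-8\Lambda'v_\Delta^2$.

For our point, minimizing the first bracket over all real $u$ leaves
$4513\,S^2-0.25\,SW+0.0041\,W^2$, which is positive definite. In the second bracket
$\lambda_4>0$ and $u\ge-v_\Phi^2$, so it is at least
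$37\,000\,\tilde y_i^2-1.11\,|\tilde y_i\tilde z_i|+3.13\,\tilde z_i^2$, which is also
positive definite. The last term is non-negative. Thus $V\ge V_0$, with equality only in
the custodial vacuum. In particular the potential is bounded from below.

For $v_\Delta\le20\gev$ and $\hat\kappa\ge0.95$, the supremum of $m_{H_5}$ therefore
lies between $280\gev$ and $283\gev$, and that of $m_{H_3}$ lies between $179\gev$ and
$190\gev$. The point in Table~\ref{tab:point} serves only to show this. Its mixing is too
small to produce the excesses, and we have not confronted it with direct searches.
Imposing these further conditions, as in Ref.~\cite{CCHW}, can only lower the bounds.

\section{Future prospects}\label{sec:future}

Under our reference assumptions, with $v_\Delta\le20\gev$, the pair-production
thresholds obey
\begin{equation}
2m_{H_3}<380\gev,\qquad m_{H_3}+m_{H_5}<473\gev,\qquad2m_{H_5}<566\gev\,.
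\end{equation}
The processes $e^+e^-\to H_3^+H_3^-$, $H_3H_5$ and $H_3^\pm H_5^\mp$ proceed through
gauge couplings that do not vanish with $v_\Delta$. They are all open at
$\sqrt s=500\gev$. At $\sqrt s=600\gev$ the channel $H_5^{++}H_5^{--}$ is open as well.
The whole scalar spectrum is then within kinematic reach.

At the LHC, better measurements of $\kappa_\gamma$ tighten the bound by about $5\gev$
for each increase of 0.01 in the lower limit on $\hat\kappa$. Searches for
doubly-charged bosons should extend beyond the window of 100--200~GeV emphasized in
Ref.~\cite{CCHW}. They should also include cascade decays: for small $\alpha$ and
$v_\Delta$, Eq.~\eqref{eq:sum} shows that $H_5^{\pm\pm}\to H_3^\pm W^\pm$ is allowed on
shell once $m_{H_5}$ exceeds about $240\gev$.

\section{Conclusions}\label{sec:concl}

We have turned the numerical observation that a $95\gev$ singlet implies a light GM
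spectrum into an analytic bound. For $v_\Delta\le20\gev$, the couplings in
Eq.~\eqref{eq:box} and $\hat\kappa\ge0.95$, we find $m_{H_5}<283\gev$ and
$m_{H_3}<190\gev$. The quintet bound cannot be lowered by more than $3\gev$ under these
assumptions. For arbitrary $v_\Delta$ we find $m_{H_5}<350\gev$ and $m_{H_3}<250\gev$,
which we do not claim to be optimal. Both sets of bounds lie well below the limits of
$530\gev$ and $320\gev$ from the global fit of Ref.~\cite{MS}, and they need no
information on the signal rates of the light state.

The derivation uses the tree-level potential, tree-level unitarity and the one-loop
di-photon amplitude. Higher-order corrections would shift the numbers, and a metastable
vacuum would require a separate analysis. Within this framework, a confirmed GM singlet
at $95\gev$ would place every other Higgs boson of the model below $350\gev$.

\end{document}
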